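\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\half}{\tfrac12}
\newcommand{\Gen}{\mathbb{T}_\alpha\cap\mathbb{T}_\beta}

\title{The Theta Divisor Invariant via Rotation Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozsv\'ath and Szab\'o attached to an oriented three-manifold with $b_1>0$
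a function $\theta$ on its $\SpinC$ structures, which records the motion
of the theta divisor of a Heegaard surface. We give a short proof that
$\theta$ is a topological invariant and that it is Turaev's torsion
function, up to an explicit sign. One estimate for harmonic one-forms and
one homotopy take the place of the original splicing and spectral flow
arguments. The proof also removes the translation by two-torsion from the
original statement.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Let $Y$ be a closed, connected, oriented three-manifold with
$b=b_1(Y)>0$, and write $H=H^2(Y;\Z)\cong H_1(Y;\Z)$. In~\cite{OS},
Ozsv\'ath and Szab\'o used the complex geometry of a Heegaard surface to
construct a function
$$\theta\colon\SpinC(Y)\longrightarrow\Z.$$
They proved that it is a topological invariant, and then compared it with
torsion. Here we obtain both results from a single calculation. We begin
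with an outline of the construction.

Let $Y=U_0\cup_\Sigma U_1$ be a Heegaard decomposition of genus $g$. A
metric $h$ on $\Sigma$ has an Abel--Jacobi map
$\Theta_h\colon\Sym^{g-1}(\Sigma)\to J$ to the Jacobian torus, whose image
is the theta divisor. Each handlebody $U_i$ determines a $g$-dimensional
torus $L_i\subset J$. The theta divisor avoids $L_i$ when the metric is
stretched far enough across the attaching circles of $U_i$. Take a path of
metrics $h_t$ which starts out stretched for $U_0$ and ends stretched for
$U_1$. After a small generic translation of the two tori, there are
finitely many triples $(D,s,t)$ with
$$s\leq t,\qquad\Theta_{h_s}(D)\in L_0,\qquad\Theta_{h_t}(D)\in L_1.$$
Each triple belongs to a $\SpinC$ structure, and $\theta$ counts them with
signs. The first theorem is Theorem~1.1 of~\cite{OS}.

\begin{theorem}
\label{thm:Invariance}
The function $\theta$ depends only on $Y$. That is, it is independent of
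the Heegaard decomposition, the path of metrics and the perturbation.
\end{theorem}

Let $T\colon\SpinC(Y)\to\Z$ be Turaev's torsion function~\cite{TuSpinc}.
When $b=1$ we mean its finitely supported version, called $T'$
in~\cite{OS}; the definition is recalled in Section~\ref{sec:Torsion}.
Since $T$ is a topological invariant, Theorem~\ref{thm:Invariance} is a
consequence of the following.

\begin{theorem}
\label{thm:Torsion}
For every choice of the data used to define $\theta$,
$$\theta=(-1)^{(b-1)(b-2)/2}\,T.$$
\end{theorem}

This contains Theorems~1.5 and~1.6 of~\cite{OS}, which give the equality
up to translation by an element of order at most two in $H$. It also shows
that $\theta$, like $T$, has finite support, is invariant under
conjugation, and is multiplied by $(-1)^{b+1}$ when $Y$ is reversed.

Summing $\theta$ over the orbits of $\Tors H$, and placing the spin
structures at the origin, gives an element
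$\underline\theta\in\Z[H/\Tors H]$. We recover Theorems~1.3 and~1.4
of~\cite{OS}:

\begin{theorem}
\label{thm:Alexander}
Let $\Delta$ be the symmetrized Alexander polynomial of $Y$. If $b>1$,
then $\underline\theta=\pm\Delta$. If $b=1$ and
$\Delta=\sum\Delta_iz^i$ is normalized by $\Delta(1)=|\Tors H|$, then
$\underline\theta(i)=\sum_{j\geq1}j\,\Delta_{|i|+j}$.
\end{theorem}

The proof has three steps. First, the holonomy of $\Theta_h(D)$ around a
long neck is close to the average rotation number, over the cross-sections
of the neck, of a spinor vanishing on $D$. This average is an elementary
function of $D$. Second, $\theta(\spinc)$ is the degree of a map, and a
linear homotopy turns that map into one built from the averages, whose
preimages can be listed. The direction of the homotopy is adapted to
$\spinc$ and to the perturbation, so the same argument serves for all $b$.
Third, the list is the term-by-term expansion of Turaev's formula for the
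torsion, and the rotation numbers compute the $\SpinC$ structure of each
term.

The proof in~\cite{OS}, the only earlier one we know, uses harmonic
spinors on surfaces with cylindrical ends, a $C^1$ splicing theorem for
the Abel--Jacobi map, and, when $b=1$, a wall-crossing argument based on
spectral flow and the index theorem. None of these is needed here, and we
quote no result of that paper. Besides the definition, we take
from~\cite[\S\S5--7]{OS} the idea of sliding $L_0$ and $L_1$ along rays
until the count becomes an intersection number of tori in the symmetric
product, and hence a determinant. We also rely on the standard properties
of torsion listed in Section~\ref{sec:Torsion}. In particular, $\theta$
here inherits its invariance from Reidemeister torsion, whereas~\cite{OS}
proves invariance independently. Hutchings and Lee~\cite{HL} argue in the
same order for their Morse-theoretic invariant, and we use their
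description of Euler structures. Similar readings of the torsion in terms
of flow lines appear in~\cite[\S5]{OSProp} and~\cite{FJR}. Degenerations
of the theta divisor are a classical subject~\cite{Fay}, and our averages
are essentially the tropical Abel--Jacobi map of a bouquet of
circles~\cite{MZ}.

In Section~\ref{sec:Def} we recall the definition of $\theta$ and rewrite
it as a degree. Section~\ref{sec:Degen} contains the estimate and
Section~\ref{sec:Calc} the homotopy. In Section~\ref{sec:Torsion} we
compare the result with the torsion and prove the three theorems.

\section{Defining the invariant}
\label{sec:Def}

This section follows~\cite[\S2]{OS}, in coordinates suited to the
calculation. Orient $\Sigma$ as the boundary of $U_0$, put
$X=\Sym^{g-1}(\Sigma)$, and fix a spin structure $\spinc_0$ on $Y$.

Given a metric $h$ on $\Sigma$, the spin structure determines a square
root $E$ of the canonical bundle, with spin connection $\nabla^0$. A
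{\em holomorphic pair} for $h$ and a divisor $D\in X$ consists of a closed
real one-form $a$ and a section $\phi$ of $E$ which is holomorphic for
$\nabla^0+2\pi ia$ and has divisor $D$. By standard Riemann surface
theory, such pairs exist and can locally be chosen to vary continuously
with $(h,D)$. They are unique up to constant multiples of $\phi$ and the
gauge transformations
\begin{equation}
\label{eq:Gauge}
(a,\phi)\mapsto(a+d\zeta,\,e^{-2\pi i\zeta}\phi),
\qquad\zeta\colon\Sigma\to\R/\Z.
\end{equation}
The Abel--Jacobi map is
$$\Theta_h(D)=[a]\in J=H^1(\Sigma;\R)/H^1(\Sigma;\Z),$$
and $L_i\subset J$ is the image of $H^1(U_i;\R)$.

Let $A_1,\dots,A_g$ be disjoint oriented disks which cut $U_0$ into a
ball, with boundaries the attaching circles $\alpha_1,\dots,\alpha_g$. Let
$h$ be a metric which is a product on disjoint annuli around these
circles. For $R=(R_1,\dots,R_g)$ with all $R_k\geq1$, let $h(R)$ be
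obtained by replacing the $k$th annulus with the flat cylinder
$[-R_k,R_k]\times S^1$. We call this cylinder the {\em neck} of
$\alpha_k=\{0\}\times S^1$. We will see in Corollary~\ref{cor:Miss} that
the theta divisor of $h(R)$ misses $L_0$ once all the $R_k$ are large.

\begin{defn}
A metric is {\em $U_0$-allowable} if, for some choice of the circles and
of $h$, it can be joined to the metrics $h(R)$ with all $R_k$ large by a
path of metrics whose theta divisors miss $L_0$. The $U_1$-allowable
metrics are defined in the same way, using disks $B_k\subset U_1$ with
boundaries $\beta_k$.
\end{defn}

Fix a path $h_t$, $0\leq t\leq1$, with $h_i$ allowable for $U_i$. Put
$$\Gamma=H^1(U_0;\Z)+H^1(U_1;\Z),\qquad
\widetilde J=H^1(\Sigma;\R)/\Gamma.$$
The Mayer--Vietoris sequence identifies the deck group
$H^1(\Sigma;\Z)/\Gamma$ of $\widetilde J\to J$ with $H$. Let
$\widetilde X$ be the pull-back of this cover to $X$, so that the maps
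$\Theta_{h_t}$ lift to a continuous family
$\widetilde\Theta_t\colon\widetilde X\to\widetilde J$. For
$\spinc=\spinc_0+\ell$, let $L_0(\spinc)$ be the lift of $L_0$ through
$0$, and $L_1(\spinc)$ the lift of $L_1$ through $\ell$. Choose small
generic $\eta_0,\eta_1\in H^1(\Sigma;\R)$. Then $\theta(\spinc)$ is the
signed number of triples $(\widetilde D,s,t)$ with
$\widetilde D\in\widetilde X$ and
\begin{equation}
\label{eq:Def}
s\leq t,\qquad
\widetilde\Theta_s(\widetilde D)\in L_0(\spinc)+\eta_0,\qquad
\widetilde\Theta_t(\widetilde D)\in L_1(\spinc)+\eta_1.
\end{equation}

We now introduce coordinates. The space $V=H^2(Y,\Sigma;\R)$ has a basis
$e_k,f_k$ dual to the disks $A_k,B_k$. The coboundary map
$H^1(\Sigma;\R)\to V$ is $\rho=\rho_0+\rho_1$, where
$$\rho_0(a)=\sum_k\Big(\int_{\alpha_k}a\Big)e_k,\qquad
\rho_1(a)=\sum_k\Big(\int_{\beta_k}a\Big)f_k.$$
Since $\Sigma$ bounds, the exact sequence of $(Y,\Sigma)$ exhibits $H$ as
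a discrete subgroup of a $2g$-dimensional Lie group:
\begin{equation}
\label{eq:W}
H=\Z^{2g}/\rho H^1(\Sigma;\Z)\ \subset\ W=V/\rho H^1(\Sigma;\Z).
\end{equation}
The classes $\mu_k,\nu_k\in H$ of $e_k,f_k$ are Poincar\'e dual to core
circles which cross $A_k$ and $B_k$ positively. The $\mu_k$ generate $H$,
and so do the $\nu_k$. We take the Mayer--Vietoris isomorphism to be the
one induced by $\rho_1$. (The opposite sign would conjugate all $\SpinC$
structures, which leaves $T$ unchanged.)

An underline denotes the projection $W\to H^2(Y;\R)$, and we set
$\underline\spinc=\underline\ell$ for $\spinc=\spinc_0+\ell$. Linear forms
on $H^2(Y;\R)$ are regarded as functions on $W$ and on $\SpinC(Y)$. Put
$\eta=\rho_0(\eta_0)+\rho_1(\eta_1)$. Genericity includes the condition
$\underline\eta\neq0$.

Let $S$ be the triangle $\{0\leq s\leq t\leq1\}$. Given $D$, choose a
continuous family $(a_t,\phi_t)$ of holomorphic pairs for $(h_t,D)$, and
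define
$$\Psi\colon X\times S\longrightarrow W,\qquad
\Psi(D,s,t)=\rho_0(a_s)+\rho_1(a_t).$$
Another family changes all the $[a_t]$ by one integral class, so $\Psi$ is
well defined and continuous. Consider the three sides of $X\times S$. For
$s=0$, the $e$-coordinates of $\Psi$ are not all integers, because $h_0$
is allowable. For $t=1$, the same holds for the $f$-coordinates. For
$s=t$, we have $\underline\Psi=0$. Hence, for all small $\eta$ with
$\underline\eta\neq0$, the image of the boundary misses $H+\eta$, and the
degree of $\Psi$ at each point of $H+\eta$ is defined.

\begin{lemma}
\label{lemma:Degree}
$\theta(\spinc_0+\ell)$ is the degree of $\Psi$ at $\ell+\eta$.
\end{lemma}

\begin{proof}
A lift $\widetilde D$ of $D$ is a choice of the family $[a_t]$ modulo
$\Gamma$. The kernel of $\rho_i$ is $H^1(U_i;\R)$, so
$\rho(\Gamma)=\rho_0(\Gamma)\oplus\rho_1(\Gamma)$. If
$\tilde\ell\in H^1(\Sigma;\Z)$ represents $\ell$, the last two conditions
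of~\eqref{eq:Def} therefore say that
$$\rho_0(a_s)+\rho_1(a_t)\in\rho_1(\tilde\ell)+\eta+\rho(\Gamma).$$
The integral classes killed by $\rho$ lie in $\Gamma$. So exactly one lift
of $D$ satisfies this if $\Psi(D,s,t)=\ell+\eta$, and none does otherwise.
\end{proof}

It remains to specify orientations. We orient $X\times S$ by the complex
orientation and $ds\wedge dt$. The disks give a cell structure on $Y$,
with one-cells $p_k$ crossing $A_k$ positively, two-cells $q_k=B_k$, and
$$\partial q_k=\sum_j(\alpha_j\cdot\beta_k)\,p_j.$$
Choose cycles $c$ forming a basis of $H_1(Y;\R)$, cycles $c^*$ forming the
dual basis of $H_2(Y;\R)$, and two-chains $d$ such that $\partial d$ is a
basis of the one-boundaries. With brackets denoting determinants of
changes of basis, set
\begin{equation}
\label{eq:Sigma}
\sigma=\sgn\big([\partial d,c\,/\,p]\cdot[d,c^*/\,q]\big).
\end{equation}
We orient $V$, and hence $W$, by
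\begin{equation}
\label{eq:Orient}
(-1)^{b(b+1)/2}\,\sigma\ e_1\wedge f_1\wedge\dots\wedge e_g\wedge f_g.
\end{equation}
This does not depend on the disks, since a change of disks acts on the
bases $e$ and $p$, and likewise on $f$ and $q$, with the same determinant.
It is the convention of~\cite{OS} written out. There the cellular chains
are oriented by $(c,c^*,d_1,\partial d_1,d_2,\partial d_2,\dots)$, and
$e_k,f_k$ correspond to $-p_k,q_k$, because the boundary map is written
using $\beta_k\cdot\alpha_j$.

\section{Degenerating metrics}
\label{sec:Degen}

Our goal in this section is a uniform approximation to the holonomies of
$\Theta_{h(R)}(D)$. We treat $U_0$; the case of $U_1$ is identical.

Let $(a,\phi)$ be a holomorphic pair with divisor $D$, for any metric.
Then $\phi^{-2}$ is a vector field on $\Sigma-D$, of index $-2m$ at a
point of multiplicity $m$. The {\em rotation number} of $\phi$ along an
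oriented circle in $\Sigma-D$ is half the winding number of $\phi^{-2}$
relative to the tangent vector of the circle.

Give the neck of $\alpha_k$ positively oriented coordinates
$(y,\vartheta)$, with $\vartheta$ running along $\alpha_k$. Let $r(y)$ be
the rotation number along $\{y\}\times S^1$. Since $\spinc_0$ extends over
the disk $A_k$, we have $r(y)\in\half+\Z$. By the Poincar\'e--Hopf
theorem, $r(y)$ drops by $m$ when the circle passes $m$ points of $D$.
Define
$$w_k(\phi)=\frac1{2R_k}\int_{-R_k}^{R_k}r(y)\,dy.$$
Let $\chi_k\colon\Sigma\to\R/\Z$ be equal to $(y+R_k)/2R_k$ on the neck
and to $0$ elsewhere. Then
\begin{equation}
\label{eq:Model}
w_k(\phi)\equiv\half+\sum_{x\in D}\chi_k(x)\pmod\Z.
\end{equation}
There are $g$ necks and only $g-1$ points in $D$, so
\begin{equation}
\label{eq:Pigeon}
w_k(\phi)\in\half+\Z\quad\text{for at least one }k.
\end{equation}

With the necks fixed, a deformation of the metric and of the pair does not
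change $r(y)$ as long as the circle misses $D$. So $w_k$ varies
continuously, and it is constant if $D$ is held fixed. The gauge
transformation~\eqref{eq:Gauge} adds $\int_{\alpha_k}d\zeta$ to $w_k$,
just as it does to $\int_{\alpha_k}a$.

\begin{prop}
\label{prop:Estimate}
There is a constant $C$, depending only on $h$, such that every
holomorphic pair for the metric $h(R)$ satisfies
$$\Big|\int_{\alpha_k}a-w_k(\phi)\Big|\leq C\,R_k^{-1/2}.$$
\end{prop}

\begin{proof}
Put $u=\log|\phi|$; both $u$ and $du$ are integrable. As $\phi$ is
holomorphic,
$$\phi^{-1}\nabla^0\phi=du+i{*du}-2\pi ia.$$
The tangent vector to $\{y\}\times S^1$ is parallel, so the imaginary part
of the left side has integral $-2\pi r(y)$ over this circle. Averaging
over $y$ gives
\begin{equation}
\label{eq:Error}
\int_{\alpha_k}a-w_k(\phi)=\frac1{2\pi}\int_\Sigma d\chi_k\wedge*du.
\end{equation}

Write $d\chi_k=\omega+d\psi$, with $\omega$ harmonic and $\psi$ a
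Lipschitz function. The form $\omega$ is coclosed, so it contributes
nothing to~\eqref{eq:Error}. The remaining term is
$-\frac1{2\pi}\int\psi\,d{*du}$. By the Poincar\'e--Lelong formula,
$$d{*du}=2\pi\delta_D+\half K\,d\mathrm{vol},$$
where $K$ is the Gauss curvature. This measure has total mass zero. Its
total variation is bounded independently of $R$ and $D$, because the necks
are flat. It therefore suffices to show that the oscillation of $\psi$ is
$O(R_k^{-1/2})$.

Harmonic forms minimize the $L^2$ norm in their class, so
$$\|\omega\|_{L^2}\leq\|d\chi_k\|_{L^2}=O(R_k^{-1/2}).$$
Let $P$ be the complement of the open necks. It is compact and connected,
and the metric on a unit neighborhood of $P$ does not depend on $R$. The
interior estimate for harmonic forms gives
$\sup_P|\omega|=O(R_k^{-1/2})$. On $P$ we have $d\psi=-\omega$, so
$\osc_P\psi=O(R_k^{-1/2})$. Finally, $\psi$ is harmonic inside each neck,
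since $y$ is. By the maximum principle, $\osc_\Sigma\psi=\osc_P\psi$.
\end{proof}

Call $h(R)$ {\em stretched} if $CR_k^{-1/2}\leq\frac14$ for all $k$. The
points of $L_0$ have integral periods on all the $\alpha_k$, so the
proposition and~\eqref{eq:Pigeon} give:

\begin{cor}
\label{cor:Miss}
The theta divisor of a stretched metric misses $L_0$.
\end{cor}

\section{Calculating the invariant}
\label{sec:Calc}

We now compute the degree in Lemma~\ref{lemma:Degree}, starting with a
normalization of the path of metrics.

By the definition of allowability, we can prolong $h_t$ at its two ends to
stretched metrics, through metrics whose theta divisors miss $L_0$ and
$L_1$ respectively. Pulling a metric back by an isotopy of $\Sigma$ does
not move its theta divisor. So we can also arrange that the $\alpha_j$ are
transverse to the $\beta_k$. Prolonging the path gradually gives a
homotopy of $\Psi$ during which the three sides keep the properties noted
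before Lemma~\ref{lemma:Degree}. By compactness, the degrees are unchanged
for all sufficiently small $\eta$. Thus we assume that $h_0$ and $h_1$ are
stretched, that the circles are transverse, and that all coordinates of
$\eta$ are less than $\frac14$ in absolute value.

Let $w(\phi)\in V$ be the vector whose $e$- and $f$-coordinates are the
average rotation numbers over the necks of $h_0$ and of $h_1$. For a
family $(a_t,\phi_t)$ with divisor $D$, the vector $w(\phi_t)$ does not
depend on $t$. A change of gauge alters it by an element of
$\rho H^1(\Sigma;\Z)$. We obtain continuous maps
$$w\colon X\to W,\qquad\varepsilon\colon X\times S\to V,\qquad
\varepsilon(D,s,t)=\rho_0(a_s)+\rho_1(a_t)-w(\phi_0),$$
with $\Psi=w+\varepsilon$. By Proposition~\ref{prop:Estimate}, the
$e$-coordinates of $\varepsilon$ are at most $\frac14$ in absolute value
when $s=0$, and so are the $f$-coordinates when $t=1$.

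Consider the tori $\mathbb T_\alpha=\alpha_1\times\dots\times\alpha_{g-1}$
and $\mathbb T_\beta=\beta_1\times\dots\times\beta_{g-1}$ in $X$. If each
entry of $\det(\alpha_j\cdot\beta_k)_{j,k<g}$ is written as a sum of local
intersection signs, the terms of the determinant are indexed by the points
$\x\in\Gen$. Let $\sgn(\x)=\pm1$ be the value of the term. Put
$$\ell_\x=w(\x)-\half e_g-\half f_g,$$
which lies in $H$ by~\eqref{eq:Model}.

\begin{prop}
\label{prop:Count}
Let $\ell\in H$, and let $\lambda$ be a linear form on $H^2(Y;\R)$ with
$$\lambda(\ell)\geq0,\qquad\lambda(\ell+\eta)>0,\qquad
\lambda(\mu_g)>0,\qquad\lambda(\nu_g)>0.$$
Then $\theta(\spinc_0+\ell)$ is the coefficient of $[\ell]$ in
$$(-1)^{(b-1)(b-2)/2}\,\sigma\sum_{\x\in\Gen}\ \sum_{m,n\geq0}
\sgn(\x)\,[\ell_\x-m\mu_g-n\nu_g].$$
\end{prop}

\begin{proof}
For $0\leq\kappa\leq1$ and $u\geq0$, put
$$\Psi_{\kappa,u}(D,s,t)=w(D)+\kappa\,\varepsilon(D,s,t)
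-u\big(s\,e_g+(1-t)f_g\big).$$
Fix a large number $N$. Starting from $\Psi_{1,0}=\Psi$, raise $u$ to $N$,
and then lower $\kappa$ to $0$. Finally, move the target point along the
segment from $\ell+\eta$ to $\ell$. We claim that the image of the
boundary never meets the target.

On the side $s=0$, some $e$-coordinate of $\Psi_{\kappa,u}$ is within
$\frac14$ of $\half+\Z$, by~\eqref{eq:Pigeon} and the bound on
$\varepsilon$. Every coordinate of the target is less than $\frac14$ from
an integer. The side $t=1$ is handled in the same way with the
$f$-coordinates. On the side $s=t$, we have $\lambda\circ\Psi=0$ and
$$\lambda\big(s\,e_g+(1-s)f_g\big)\geq
\min\{\lambda(\mu_g),\lambda(\nu_g)\}>0.$$
Hence, on this side, $\lambda\circ\Psi_{1,u}\leq0<\lambda(\ell+\eta)$ for
all $u$. Also $\lambda\circ\Psi_{\kappa,N}<0$ there for all $\kappa$ when
$N$ is large, while $\lambda\geq0$ on the segment. This proves the claim.

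So $\theta(\spinc_0+\ell)$ is the degree of $\Psi_{0,N}$ at $\ell$.
Suppose that $\Psi_{0,N}(D,s,t)=\ell$. For $k<g$, the $e_k$-coordinate of
$w(D)$ is then an integer. By~\eqref{eq:Model}, $D$ has a point in the
neck of $\alpha_k$. These points account for all of $D$, so there is just
one in each of these necks, and~\eqref{eq:Model} places it on $\alpha_k$.
The same holds for the $\beta_k$. Thus $D$ is a point $\x\in\Gen$, and the
equation becomes
$$Ns=m+\half,\qquad N(1-t)=n+\half,\qquad\ell=\ell_\x-m\mu_g-n\nu_g,$$
with integers $m,n\geq0$. Applying $\lambda$ shows that only finitely many
triples $(\x,m,n)$ satisfy the last condition. For large $N$, each of them
gives one interior preimage of $\ell$.

Near $\x$, the coordinates of $w$ with $k<g$ are, up to constants,
increasing linear functions of the neck coordinates $y$ of the points of
$D$. The last two coordinates are constant. In the order
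$e_1,f_1,\dots,e_{g-1},f_{g-1}$, the Jacobian with respect to $D$
therefore has sign $\sgn(\x)$. The variables $(s,t)$ contribute the factor
$-N^2$. By~\eqref{eq:Orient}, the preimage counts with sign
$$-(-1)^{b(b+1)/2}\sigma\sgn(\x)=(-1)^{(b-1)(b-2)/2}\sigma\sgn(\x).
\qedhere$$
\end{proof}

\section{Turaev's torsion}
\label{sec:Torsion}

In this section we recognize the series of Proposition~\ref{prop:Count}.
Let $Q$ be the total quotient ring of $\Z[H]$, a finite product of fields,
and let a bar denote the involution induced by inversion in $H$. Turaev's
invariant $\tau(Y,\spinc)\in Q$ is the Reidemeister torsion of the maximal
abelian cover $\widehat Y$, based by lifts of the cells specified by
$\spinc$. It is multiplied by the sign of the torsion of the real cellular
complex, with homology basis $(\mathrm{pt},c,c^*,[Y])$. Here the torsion
of a complex with bases $C_i$ and homology bases $H_i$ is
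\begin{equation}
\label{eq:TorsionDef}
(-1)^{\sum_i(|C_0|+\dots+|C_i|)(|H_0|+\dots+|H_i|)}
\prod_i[\partial d_{i+1},H_i,d_i\,/\,C_i]^{(-1)^{i+1}},
\end{equation}
where $d_i$ is any family of $i$-chains whose boundaries form a basis of
the $(i-1)$-boundaries. In a factor of $Q$ over which the complex of
$\widehat Y$ is not acyclic, $\tau(Y,\spinc)$ is zero.

We quote the following facts. For (a) and (b), see~\cite{TuEuler,TuSpinc}
and the survey~\cite{TuSurvey}. For (c), see~\cite[\S2]{HL}
and~\cite[\S2.3]{Ma}.
\begin{itemize}
\item[(a)] $\tau(Y,\spinc)$ is a topological invariant of the pair. It
satisfies $\tau(Y,\spinc+\ell)=[\ell]\,\tau(Y,\spinc)$ and
$\tau(Y,\overline\spinc)=\overline{\tau(Y,\spinc)}$.
\item[(b)] If $I$ is the augmentation ideal, then
$\tau(Y,\spinc)I^2\subset\Z[H]$ is the first elementary ideal of
$\pi_1(Y)$. If $b>1$, then $\tau(Y,\spinc)\in\Z[H]$.
\item[(c)] The torsion can be computed from the cells of a Morse--Smale
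gradient field $v$. Let $\xi$ be a union of disjoint oriented arcs pairing
the zeros of $v$, with $\partial\xi=\sum(-1)^{\ind p}p$. Lift the cells so
that each arc lifts to one joining the centers of two lifted cells. These
lifts specify the $\SpinC$ structure of a nowhere vanishing field obtained
by altering $v$ near $\xi$.
\end{itemize}

By (a), the element
$$\tau=\overline{\tau(Y,\spinc)}\cdot[\spinc]\ \in\
Q\otimes_{\Z[H]}\Z[\SpinC(Y)]$$
is independent of $\spinc$ and invariant under conjugation. Let
$\lambda\neq0$ be a linear form on $H^2(Y;\R)$. By (b), $\tau$ can be
written with denominator $(1-[\ell])^2$, where $\lambda(\ell)<0$. The
geometric series then gives an expansion
$\tau=\sum T_\lambda(\spinc)[\spinc]$, the unique one with finitely many
terms in each region $\lambda\geq\mathrm{const}$. The torsion function is
\begin{equation}
\label{eq:T}
T(\spinc)=T_\lambda(\spinc)\quad
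\text{for any $\lambda\neq0$ with $\lambda(\spinc)\geq0$.}
\end{equation}
When $b>1$, the choice of $\lambda$ is irrelevant by (b). When $b=1$,
there are two expansions, the functions $T_t$ and $T_{t^{-1}}$
of~\cite{TuSpinc,OS}. The consistency of~\eqref{eq:T} is then the
following case of Turaev's formula for their difference. It is all that
remains of wall-crossing, so we include the proof.

\begin{lemma}
If $b=1$ and $\underline\spinc=0$, then
$T_\lambda(\spinc)=T_{-\lambda}(\spinc)$.
\end{lemma}

\begin{proof}
By (b), the function $T_\lambda-T_{-\lambda}$ is annihilated by $I^2$. So
it is an affine function $\SpinC(Y)\to\Z$, and hence is constant on the
structures with $\underline\spinc=0$. It changes sign under conjugation,
so it vanishes at $\spinc_0$.
\end{proof}

\subsection{Flow lines}
Keep the notation of Section~\ref{sec:Calc}, and assume that $\mu_g$ and
$\nu_g$ have infinite order. Choose a gradient field $v$ inducing the
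Heegaard diagram, with zeros $o,p_k,q_k,o'$ of indices $0,1,2,3$, named
after their cells. Thus $A_k$ is the ascending disk of $p_k$, and $B_k$ is
the descending disk of $q_k$. We take $v$ to have the standard linear form
near these disks.

Let $\gamma$ be the flow line from $o$ to $p_g$ on the negative side of
$A_g$. Let $\gamma'$ be the flow line from $q_g$ to $o'$ on the positive
side of $B_g$. Let $\gamma_x$ be the flow line through a point
$x\in\alpha_j\cap\beta_k$. For $\x\in\Gen$, the chain
$$\xi_\x=\sum_{x\in\x}\gamma_x-\gamma-\gamma'$$
is as in (c), and so determines a $\SpinC$ structure $\spinc_\x$. The next
lemma is Turaev's formula~\cite[(4.1.a)]{TuSpinc} with its signs made
explicit.

\begin{lemma}
\label{lemma:Formula}
$\displaystyle\tau=\frac{\sigma\sum_\x\sgn(\x)[\spinc_\x]}
{(1-[-\mu_g])(1-[-\nu_g])}$.
\end{lemma}

\begin{proof}
Lift the cells so that $\gamma$ and $\gamma'$ lift to arcs joining lifted
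cells, and let $\spinc$ be the structure so specified. Then
$\partial\hat p_g=([\mu_g]-1)\hat o$, and the coefficient of $\hat q_g$ in
$\partial\hat o'$ is $[\nu_g]-1$. Both coefficients are units of $Q$. Let
$M$ be the matrix of the middle boundary map, with its last row and column
deleted.

Take $d_1=\hat p_g$, $d_2=(\hat q_1,\dots,\hat q_{g-1})$ and $d_3=\hat o'$
in~\eqref{eq:TorsionDef}. The result is
$(-1)^{g-1}\det M/([\mu_g]-1)([\nu_g]-1)$. (The complex fails to be
acyclic in exactly those factors of $Q$ where $\det M=0$.) For the real
complex, \eqref{eq:TorsionDef} has sign
$$(-1)^{(g+1)(b+1)+b(g-b)}\sigma=(-1)^{g-1}\sigma.$$
Hence
$$\tau(Y,\spinc)=\frac{\sigma\det M}{([\mu_g]-1)([\nu_g]-1)}.$$

Expanding the determinant gives $\det M=\sum_\x\sgn(\x)[k_\x]$ with
$k_\x\in H$. Fix $\x$, and translate $\hat q_1,\dots,\hat q_{g-1}$ so that
the arcs $\gamma_x$, $x\in\x$, also lift to arcs joining lifted cells.
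This turns $k_\x$ into $0$, so it replaces $\spinc$ by $\spinc-k_\x$. By
(c), $\spinc_\x=\spinc-k_\x$. Now apply the bar involution and multiply
by $[\spinc]$.
\end{proof}

\begin{lemma}
\label{lemma:SpinC}
$\spinc_\x=\spinc_0+\ell_\x$.
\end{lemma}

\begin{proof}
Let $Z$ be the zero set of $v$, and let $v'$ be a nowhere vanishing field
obtained by altering $v$ near $\xi=\xi_\x$. The spin structure gives
square roots $\mathcal L$ and $\mathcal L'$ of the oriented plane bundles
$v^\perp$ over $Y-Z$ and $(v')^\perp$ over $Y$. The spinor bundle of
$\spinc_0$ is $(\mathcal L')^{-1}\oplus\mathcal L'$. Tensoring it with
$\mathcal L'$ gives $\C\oplus(v')^\perp$, the spinor bundle of
$\spinc_\x$. So we must show that $c_1(\mathcal L')=\ell_\x$.

The two square roots agree away from $\xi$. Hence, over $Y-Z$, their Chern
classes differ by the Poincar\'e dual of a combination of the arcs of
$\xi$. On a small sphere around a zero $p$, the degrees of $\mathcal L'$
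and $\mathcal L$ are $0$ and $(-1)^{\ind p}$, and $\xi$ meets the sphere
with sign $-(-1)^{\ind p}$. So the combination is $\xi$ itself. That is,
$\mathcal L'\cong\mathcal L\otimes\mathcal M$ over $Y-Z$, where
$\mathcal M$ has a section $\psi$ vanishing transversally along $\xi$.

Take a holomorphic pair $(a,\phi)$ with divisor $\x$. Over $\Sigma$ we
have $\mathcal L=E^{-1}$, and $\xi$ crosses $\Sigma$ exactly at the points
of $\x$, positively. Thus $\phi^{-1}\otimes\psi$, adjusted in small disks
around these points, trivializes $\mathcal L'|_\Sigma$. In the
description~\eqref{eq:W} of $H$, the class $c_1(\mathcal L')$ is the
vector of relative Chern numbers on the disks $A_k$ and $B_k$.

The number for $A_k$ can be computed on either of two nearby parallel
disks $A_k^\pm$, one on each side, which miss $Z$. We take the average of
the two computations. The field $v$ crosses these disks in opposite
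directions. So $v^\perp$ has Euler number $+1$ on one and $-1$ on the
other, relative to the tangent field of the boundary. Relative to
$\phi^{-2}$, these numbers increase by twice the rotation numbers along
$\partial A_k^\pm$. The average contribution of $(\mathcal L,\phi^{-1})$
is therefore the mean of the two rotation numbers. This mean is
$w_k(\phi)$, since any point of $\x$ in the neck lies on its middle
circle. The same argument applies to $B_k$, so $(\mathcal L,\phi^{-1})$
contributes $w(\x)$ in all.

The contribution of $(\mathcal M,\psi)$ to each disk is its intersection
number with $\xi$. The arcs $\gamma_x$ lie in the $A_k$ and $B_k$, so they
miss the parallel disks. The arc $\gamma$ meets only $A_g^-$, and
$\gamma'$ meets only $B_g^+$, each once and positively. The average is
$-\half e_g-\half f_g$, as required.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems~\ref{thm:Torsion}
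and~\ref{thm:Invariance}]
Choose an inner product on $H^2(Y;\R)$, and let $\eta$ be so small that
$\underline\eta$ is shorter than every nonzero vector of the lattice
$\underline H$. Given $\spinc=\spinc_0+\ell$, put
$\lambda=\langle\underline\ell+\underline\eta,\,\cdot\,\rangle$. Then
$\lambda(\ell)\geq0$ and $\lambda(\ell+\eta)>0$. The $\mu_k$ generate $H$,
as do the $\nu_k$. So after renumbering and reorienting the disks, we have
$\lambda(\mu_g)>0$ and $\lambda(\nu_g)>0$. By Lemmas~\ref{lemma:Formula}
and~\ref{lemma:SpinC},
$$\sum_{\ell'\in H}T_\lambda(\spinc_0+\ell')\,[\ell']
=\sigma\sum_\x\sum_{m,n\geq0}\sgn(\x)\,[\ell_\x-m\mu_g-n\nu_g].$$
Proposition~\ref{prop:Count} and~\eqref{eq:T} now give
$\theta(\spinc)=(-1)^{(b-1)(b-2)/2}T(\spinc)$. The right side involves
none of our choices, $\spinc_0$ included.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Alexander}]
Reduce (b) modulo $\Tors H$ and take greatest common divisors. The first
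elementary ideal gives the Alexander polynomial. The ideal $I^2$ gives $1$
if $b>1$, and $(z-1)^2$ if $b=1$. As $\tau$ is symmetric, its reduction
$\underline\tau$ is $\pm\Delta$ in the first case, which proves the first
assertion.

If $b=1$, we get $\underline\tau=\delta\,\Delta\,z/(z-1)^2$ with
$\delta=\pm1$. Take $\lambda$ with $\lambda(z)=1$, and arrange that
$\lambda(\mu_g),\lambda(\nu_g)>0$. Clearing denominators in
Lemma~\ref{lemma:Formula} and setting $z=1$ gives
$$\delta\,\Delta(1)\,\lambda(\mu_g)\lambda(\nu_g)
=\sigma\det(\alpha_j\cdot\beta_k)_{j,k<g}.$$
In particular the determinant is nonzero, so in~\eqref{eq:Sigma} we may
take $c=p_g$ and $d=(q_1,\dots,q_{g-1})$. The first factor there is then
this determinant. The second is the coefficient of $q_g$ in $c^*$, namely
$c^*\cdot\nu_g=\lambda(\nu_g)/\lambda(\mu_g)>0$. Hence $\delta=1$, and
$$\underline\tau=\Delta\cdot\sum_{j\geq1}j\,z^{-j}.$$
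By~\eqref{eq:T} and Theorem~\ref{thm:Torsion},
$\underline\theta(i)=\sum_{j\geq1}j\,\Delta_{i+j}$ for $i\geq0$. The case
$i<0$ follows by symmetry.
\end{proof}

\end{document}
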